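\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm, amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand\RT{\ensuremath{\mathrm{RT}}}
\newcommand\RF{\ensuremath{\mathrm{RF}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\cC}{\mathcal{C}}

\title{On counting edge-colorings in Ramsey-Tur\'an theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh, Liu and Sharifzadeh found the asymptotics of the logarithm of the largest number of $2$-edge-colorings without a monochromatic $K_k$ that an $n$-vertex graph of independence number $o(n)$ can have. We give a short elementary proof of their theorem for all $k\ge 3$. It replaces the family of colorings by one subgraph and one coloring, in which a red clique and a blue clique are then grown together. The upper bound is proved from scratch, without Szemer\'edi's regularity lemma and without any result from Ramsey-Tur\'an theory.
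\end{abstract}

\section{Introduction}
The densest $K_k$-free graphs, found by Tur\'an~\cite{Tu}, have independent sets of linear size. Ramsey-Tur\'an theory, which goes back to Erd\H os and S\'os~\cite{ES}, asks what happens to extremal results once such sets are ruled out. Its basic quantity is $\RT(n,K_r,o(n))$, the largest number of edges in a $K_r$-free graph of order $n$ and independence number $o(n)$. We refer to~\cite{SS} for a survey. This paper is about a counting problem of the same kind.

\subsection{Edge-colorings without monochromatic cliques}
Erd\H os and Rothschild~\cite{ER} asked which $n$-vertex graph has the most $2$-edge-colorings with no monochromatic $K_k$. For large $n$ the answer is the Tur\'an graph, as shown by Yuster~\cite{Y} for $k=3$ and by Alon, Balogh, Keevash and Sudakov~\cite{ABKS} in general. Let $\RF(2,k,f(n))$ be the largest number of such colorings among $n$-vertex graphs $G$ with $\al(G)\le f(n)$. Balogh, Liu and Sharifzadeh~\cite{BLS} introduced this function and obtained the following result. Hu, Lin and Nie~\cite{HLN} later studied the problem for other forbidden graphs.

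\begin{theorem}[\cite{BLS}]\label{thm-main}
We have $\RF(2,3,o(n))=2^{o(n^2)}$, and for all integers $t\ge 1$ and $1\le i\le 3$,
$$\RF(2,3t+i,o(n))=2^{\RT(n,K_{4t+i},o(n))+o(n^2)}.$$
\end{theorem}

The exponent is known from the work of Erd\H os and S\'os~\cite{ES}, Szemer\'edi~\cite{Sz}, Bollob\'as and Erd\H os~\cite{BE}, and Erd\H os, Hajnal, S\'os and Szemer\'edi~\cite{EHSSz}: for $r\ge3$,
\begin{equation}\label{eq-RT}
\RT(n,K_r,o(n))=(b_r+o(1))n^2,\qquad
b_r=\frac12\left(1-\frac{3}{r-1+\lfloor (r-1)/2\rfloor}\right).
\end{equation}
For $r=4t+1,\,4t+2,\,4t+3$ the last denominator is $6t,\,6t+1,\,6t+3$ respectively. Hence Theorem~\ref{thm-main} is equivalent to the next statement, which is the one we prove. This translation is our only use of~\eqref{eq-RT}; see also Section~\ref{sec-one}.

\begin{theorem}\label{thm-explicit}
Let $k\ge 3$. Put $q=2k-2$ if $k\equiv 1\pmod 3$ and $q=2k-3$ otherwise. Then
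$$\RF(2,k,o(n))=2^{(\beta_k+o(1))n^2},\qquad\mbox{where}\quad \beta_k=\frac12\left(1-\frac3q\right).$$
\end{theorem}

\subsection{The proof}
The proof of the upper bound in~\cite{BLS} splits the vertex set so that each color has small independence number on one side, applies the multicolored regularity lemma to every coloring, and counts the colorings with given weighted cluster graphs. It is completed by an embedding lemma and a weighted Tur\'an theorem, both quoted from~\cite{EHSSz}.

Two observations let us do with less. First, a single extremal choice yields a subgraph $F$ such that there are at most $2^{e(F)+o(n^2)}$ colorings, and one of them uses both colors throughout $F$ (Lemma~\ref{lem-balanced}). It remains to bound $e(F)$. No cluster graphs are counted, and the regularity lemma can be replaced by a one-paragraph argument about the uncolored graph $F$. Second, we bound the \emph{sum} of the orders of a red clique and a blue clique. An edge inside a cluster is then equally useful in either color, so the splitting of the vertex set is not needed. The new argument also avoids a counting step of~\cite{BLS} that needs further justification; see Section~\ref{sec-count}.

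Several ideas are inherited. The lower bound construction is that of~\cite{BLS}. Rounding densities to $0$, $1/2$ or $1$, and taking two vertices from a cluster when its densities exceed $1/2$, are due to~\cite{Sz,EHSSz}. The sources of the individual lemmas are given where they appear. We do not discuss the second problem of~\cite{BLS}, on the number of triangles.

\medskip

\noindent\textbf{Organization.} Section~\ref{sec-pre} contains two lemmas that do not involve colors. Theorem~\ref{thm-explicit} is proved in Section~\ref{sec-proof}, and Section~\ref{sec-remarks} has some remarks.

\medskip

\noindent\textbf{Notation.} We write $e(G)$ for the number of edges of $G$, and $[m]=\{1,\ldots,m\}$. The two colors are red and blue. Logarithms are in base $2$, and $h(x)=-x\log x-(1-x)\log(1-x)$ is the binary entropy function.

\section{Preliminaries}\label{sec-pre}
As usual, Theorem~\ref{thm-explicit} means that for every $\ep>0$ and all sufficiently small $\de>0$, the ratio $n^{-2}\log\RF(2,k,\de n)$ is within $\ep$ of $\beta_k$ when $n$ is large.

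For the lower bound we need two classical $N$-vertex graphs, both of independence number $o(N)$. One is triangle-free (Erd\H os~\cite{Er}). The other, the \emph{Bollob\'as-Erd\H os graph}~\cite{BE}, is $K_4$-free and has a vertex partition into two sides with $(1/8-o(1))N^2$ edges between them.

For the upper bound we quote only two textbook facts. An $N$-element set has at most $2^{h(\eta)N}$ subsets of size at most $\eta N$, for $0<\eta\le 1/2$. An $N$-vertex graph of independence number at most $a$ has at least $\frac N2(\frac Na-1)$ edges (Tur\'an's theorem).

\begin{definition}
For disjoint non-empty vertex sets $U,W$ in a graph, $d(U,W)$ is the number of edges between them divided by $|U||W|$. The pair $(U,W)$ is \emph{$\theta$-regular} if $|d(U',W')-d(U,W)|\le\theta$ whenever $U'\subseteq U$, $W'\subseteq W$, $|U'|\ge\theta|U|$ and $|W'|\ge\theta|W|$.
\end{definition}

Our first lemma is a weak form of the cylinder lemma of Duke, Lefmann and R\"odl~\cite{DLR}. The proof is the usual mean square density argument, with a penalty on small sets as in Koml\'os's method of graph functionals (see~\cite{KS}).

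\begin{lemma}\label{lem-regular}
Let $m\ge 2$, $0<\theta<1$ and $\sigma=2^{-2m^2/\theta^5}/(2m)$. Every graph $F$ on $n\ge m$ vertices has disjoint vertex sets $V_1,\ldots,V_m$ of size at least $\sigma n$ such that all pairs $(V_i,V_j)$ are $\theta$-regular, and their average density is at least $2e(F)/n^2-\theta$.
\end{lemma}
\begin{proof}
By averaging over equipartitions, we can split $V(F)$ into sets $P_1,\ldots,P_m$ of size at least $n/(2m)$ whose pairs have average density at least $2e(F)/n^2$. Choose non-empty sets $V_i\subseteq P_i$ to maximize
$$\Phi=\sum_{i<j}\left(d_{ij}+\theta d_{ij}^2\right)-\frac{\theta^5}{2}\sum_i\log\frac{|P_i|}{|V_i|},\qquad\mbox{where } d_{ij}=d(V_i,V_j).$$
The choice $V_i=P_i$ shows that $\Phi\ge\binom m2\cdot 2e(F)/n^2\ge0$. The first sum is at most $\sum_{i<j} d_{ij}+\theta\binom m2\le m^2$, so the bounds on the average density and on the sizes follow.

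Suppose that $U_1\subseteq V_1$ and $U_2\subseteq V_2$, say, violate regularity. Independently for $i=1,2$, pick a uniformly random vertex of $V_i$, and replace $V_i$ by whichever of $U_i$, $V_i\setminus U_i$ contains it. Each new density has the old one as its mean. The new $d_{12}$ has variance greater than $\theta^4$, since it deviates by more than $\theta$ with probability at least $\theta^2$. Thus in expectation the first sum grows by more than $\theta^5$, while $\sum_i\log(|P_i|/|V_i|)$ grows by $h(|U_1|/|V_1|)+h(|U_2|/|V_2|)\le 2$. So some outcome increases $\Phi$, a contradiction.
\end{proof}

The second lemma is a version of the weighted Tur\'an theorem of~\cite{EHSSz}. We prove it by the method of Motzkin and Straus~\cite{MS}.

\begin{lemma}\label{lem-weighted}
Give each pair $ij$ of distinct elements of $[m]$ a weight $w_{ij}\in\{0,1/2,1\}$. Then there are disjoint sets $X,L\subseteq[m]$ with $X\neq\emptyset$ such that all pairs in $X\cup L$ have positive weight, all pairs in $X$ have weight $1$, and
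$$\frac{2}{m^2}\sum_{i<j}w_{ij}\le 1-\frac{3}{3|X|+|L|}.$$
\end{lemma}
\begin{proof}
Put $a_{ij}=1-w_{ij}$ and $a_{ii}=1$. Let $\mu$ be the minimum of $\sum_{i,j}a_{ij}p_ip_j$ over probability vectors $p$. The uniform vector gives $\mu\le 1-\frac2{m^2}\sum_{i<j}w_{ij}$, so it suffices to find $X,L$ with $(|X|+|L|/3)\mu\ge1$.

Take a minimizer $p$ whose support $Y$ is smallest. By Lagrange multipliers,
\begin{equation}\label{eq-lagrange}
\sum_j a_{ij}p_j=\mu\qquad\mbox{for all } i\in Y.
\end{equation}
All pairs $ij$ in $Y$ have positive weight, as otherwise moving the mass of $i$ to $j$ would preserve the value and shrink $Y$. Go through $Y$ in non-increasing order of $p_j$, and put $j$ into $X$ if it has weight $1$ to all elements already in $X$. Let $L=Y\setminus X$. For each $j\in L$ there is then an $i\in X$ with $a_{ij}=1/2$ and $p_i\ge p_j$. Summing~\eqref{eq-lagrange} over $X$, and then over $L$, we get
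$$|X|\mu\ge\sum_{i\in X}p_i+\frac12\sum_{j\in L}p_j\qquad\mbox{and}\qquad |L|\mu\ge\frac32\sum_{j\in L}p_j.$$
Add one third of the second inequality to the first.
\end{proof}

\section{Proof of Theorem~\ref{thm-explicit}}\label{sec-proof}
We begin with the lemma that does all of the counting. It is in the spirit of the Kleitman-Winston method~\cite{KW}, and of passing to a spread subfamily as in~\cite{ALWZ}.

Let $F$ be a spanning subgraph of an $n$-vertex graph $G$, and let $\phi$ be a $2$-edge-coloring of $G$. Write $N(v)$ for the neighborhood of $v$ \emph{in $F$}, and $N_c(v)$ for the part of $N(v)$ joined to $v$ in color $c$. Given $\ga,\eta>0$, we call a vertex $v\notin W$ \emph{biased} on a vertex set $W$ if
$$|N(v)\cap W|\ge\ga n\qquad\mbox{and}\qquad |N_c(v)\cap W|<\eta|N(v)\cap W|\ \mbox{ for some color } c.$$

\begin{lemma}\label{lem-balanced}
Let $0<\ep,\ga<1$, let $\eta<1/2$ satisfy $h(\eta)=\ep/2$, and put $D=12/(\ep\ga)$. For every non-empty family $\cC$ of $2$-edge-colorings of an $n$-vertex graph $G$, there are a spanning subgraph $F$ and a coloring $\phi\in\cC$ such that $|\cC|\le 2^{e(F)+\ep n^2}$, and at most $D$ vertices are biased on any one set $W$.
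\end{lemma}
\begin{proof}
Let $\cC_F$ be the set of restrictions to $F$ of the members of $\cC$, and choose $F$ to maximize $2^{-\ep e(F)}|\cC_F|$. Comparing $F$ with $G$ gives $|\cC|\le 2^{\ep n^2}|\cC_F|\le 2^{e(F)+\ep n^2}$.

For $T\subseteq E(F)$, comparing $F$ with $F-T$ gives $|\cC_{F-T}|\le 2^{-\ep|T|}|\cC_F|$. Hence the number of members of $\cC_F$ in which some color occurs on fewer than $\eta|T|$ edges of $T$ is at most
$$2\cdot 2^{h(\eta)|T|}\,|\cC_{F-T}|\le 2^{1-\ep|T|/2}\,|\cC_F|.$$
Apply this whenever $T$ is the set of edges of $F$ between two disjoint vertex sets and $|T|\ge 6n/\ep$. There are at most $3^n$ such sets $T$, and $3^n\cdot 2^{1-3n}<1$. So there is a $\phi\in\cC$ in which both colors occur on at least $\eta|T|$ edges of each of them.

Let $U$ be the set of vertices that are biased on $W$ because of a given color. If $U\ne\emptyset$, then this color occurs on less than an $\eta$-fraction of the edges of $F$ between $U$ and $W$. There are at least $|U|\ga n$ such edges, so $|U|\ga n<6n/\ep$, that is, $|U|<D/2$.
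\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-explicit}]
(Lower bound) We split $n$ vertices into parts, join any two parts completely, and put a graph of independence number $o(n)$ in each part. The resulting graph has independence number $o(n)$. We fix the colors of some edges, and the remaining \emph{free} edges may be colored arbitrarily. A \emph{red part} has $3n/q+O(1)$ vertices and carries a triangle-free graph colored red; a \emph{blue part} is defined likewise. Such a part meets a clique of its own color in at most two vertices, and a clique of the other color in at most one.

If $k\not\equiv2\pmod3$, then $\ell=q/3$ is an integer. Take $\lceil\ell/2\rceil$ red parts and $\lfloor\ell/2\rfloor$ blue parts. There are $(\beta_k-o(1))n^2$ free edges, and a monochromatic clique has at most $\ell+\lceil\ell/2\rceil=\lceil q/2\rceil= k-1$ vertices.

If $k=3t+2$, then $q=6t+1$. Take $t-1$ red parts, $t$ blue parts, and one part of size $4n/q+O(1)$ carrying the Bollob\'as-Erd\H os graph. In this last part, the edges within each side are red and the edges between the sides are free. A red clique has at most $2(t-1)+t+3=k-1$ vertices, and a blue clique has at most $(t-1)+2t+2=k-1$. Up to $o(n^2)$, the number of free edges is
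$$\frac{n^2}{2}\left(1-\frac{9(2t-1)+16}{q^2}\right)+\frac18\left(\frac{4n}{q}\right)^2=\beta_kn^2.$$
In both cases we obtain $2^{(\beta_k-o(1))n^2}$ colorings with no monochromatic $K_k$.

\medskip

(Upper bound) Fix $0<\ep<1/2$. With $\eta$ and $D$ as in Lemma~\ref{lem-balanced} and $\sigma$ as in Lemma~\ref{lem-regular}, define in turn
$$m=\lceil1/\ep\rceil,\qquad \rho=\ep\eta^2,\qquad \theta=\rho^{2k}/m,\qquad \ga=\theta\sigma,\qquad \de=\ga/(7mD).$$
Let $G$ be an $n$-vertex graph with $\al(G)\le\de n$; note that $n\ge1/\de\ge m$. Let $\cC$ be the family of its $2$-edge-colorings with no monochromatic $K_k$, which we may assume is non-empty. Take $F$ and $\phi$ from Lemma~\ref{lem-balanced}. We will show that $e(F)\le(\beta_k+2\ep)n^2$, which gives $|\cC|\le2^{(\beta_k+3\ep)n^2}$.

Apply Lemma~\ref{lem-regular} to $F$ to get $V_1,\ldots,V_m$, with densities $d_{ij}$ in $F$. Let $w_{ij}$ be the least number in $\{0,1/2,1\}$ with $d_{ij}\le w_{ij}+2\ep$, and take $X,L$ from Lemma~\ref{lem-weighted}. As $\theta\le\ep$ and $1/m\le\ep$,
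\begin{equation}\label{eq-density}
\frac{2e(F)}{n^2}\le\binom m2^{-1}\sum_{i<j}w_{ij}+3\ep\le 1-\frac{3}{3|X|+|L|}+4\ep.
\end{equation}
It therefore suffices to prove that $3|X|+|L|\le q$. Relabel so that $X\cup L=[y]$, with the elements of $L$ coming first. For $i<j\le y$ we then have $d_{ij}>2\ep$, and $d_{ij}>1/2+2\ep$ if $i\in X$.

\begin{claim}\label{cl-step}
Let $i\in[y]$, and let $W_j\subseteq V_j$ satisfy $|W_j|\ge\rho^{2k-2}|V_j|$ for $i\le j\le y$.

(i) For each color $c$ there is a vertex $v\in W_i$ such that $|N_c(v)\cap W_j|\ge\rho|W_j|$ for $i<j\le y$.

(ii) If $i\in X$, then there is an edge $uv$ of $G[W_i]$ whose color $c=\phi(uv)$ satisfies $|N_c(u)\cap N_c(v)\cap W_j|\ge\rho|W_j|$ for $i<j\le y$.
\end{claim}
\begin{proof}
By the choice of constants, $\rho|W_j|\ge m\theta|V_j|\ge\ga n$ for $i\le j\le y$. From now on, $j$ ranges over $i<j\le y$. Let $U$ be the set of $v\in W_i$ with $|N(v)\cap W_j|\ge(d_{ij}-\theta)|W_j|$ for all $j$. By regularity, each $j$ excludes fewer than $\theta|V_i|$ vertices, so
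$$|U|\ge|W_i|-(m-1)\theta|V_i|\ge\ga n\ge 7mD\,\al(G).$$

For (i), since $|U|>mD$, some $v\in U$ is biased on none of the sets $W_j$. It has at least $\ep|W_j|\ge\ga n$ neighbors in $W_j$, so $|N_c(v)\cap W_j|\ge\eta\ep|W_j|\ge\rho|W_j|$.

For (ii), call a pair of vertices in $U$ \emph{bad} if it can be labeled $u,v$ so that $u$ is biased on one of the sets
$$N(v)\cap W_j,\qquad N_{\rm red}(v)\cap W_j,\qquad N_{\rm blue}(v)\cap W_j.$$
There are at most $3mD|U|$ bad pairs. By Tur\'an's theorem, $G[U]$ has at least $\frac12|U|(7mD-1)>3mD|U|$ edges, so one of them, $uv$, is not bad. Let $c$ be its color. Both $u$ and $v$ have more than $(1/2+\ep)|W_j|$ neighbors in $W_j$, whence $|N(u)\cap N(v)\cap W_j|\ge\ep|W_j|\ge\ga n$. As $u$ is not biased on $N(v)\cap W_j$,
$$|N_c(u)\cap N(v)\cap W_j|\ge\eta\ep|W_j|\ge\ga n.$$
As $v$ is not biased on $N_c(u)\cap W_j$, it follows that $|N_c(u)\cap N_c(v)\cap W_j|\ge\eta^2\ep|W_j|=\rho|W_j|$.
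\end{proof}

We now grow a red clique $R$ and a blue clique $B$ in $G$, in stages $i=1,\ldots,y$, starting from $R=B=\emptyset$ and $W_j=V_j$. At the start of stage $i$, every vertex of $W_i\cup\ldots\cup W_y$ is joined in red to all of $R$ and in blue to all of $B$. The stage consists of two moves.
\begin{itemize}
\item If $i\in L$, use Claim~\ref{cl-step}(i) to add a vertex of $W_i$ to $R$, and use it again to add a vertex of $W_i$ to $B$.
\item If $i\in X$, use Claim~\ref{cl-step}(ii) to add both ends of an edge in $W_i$ to the clique of its color. Then use Claim~\ref{cl-step}(i) to add a vertex of $W_i$ to the other clique.
\end{itemize}
After each move, replace every $W_j$ with $j>i$ by the subset given by the claim, and leave $W_i$ unchanged. The two moves of a stage extend different cliques, so both are legal, and the required property holds at the start of the next stage.

Every move increases $|R|+|B|$, which never exceeds $2k-2$ because $\phi$ has no monochromatic $K_k$. So at most $2k-2$ moves precede any given one, and the size hypothesis of the claim always holds. At the end,
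$$3|X|+2|L|=|R|+|B|\le 2k-2.$$
Thus $3|X|+|L|\le2k-2$, and equality requires $L=\emptyset$ and $k\equiv1\pmod3$. In other words $3|X|+|L|\le q$, as needed.
\end{proof}

\section{Concluding remarks}\label{sec-remarks}
\subsection{One color, and the constants}\label{sec-one}
The same argument proves the upper bound in~\eqref{eq-RT}. Given a $K_r$-free graph $G$, take $F=G$ and $k=r$. Claim~\ref{cl-step} holds with $N$ in place of $N_c$, with no need for Lemma~\ref{lem-balanced}. Growing a single clique, with one move per stage, gives $2|X|+|L|\le r-1$. Hence $3|X|+|L|\le r-1+\lfloor(r-1)/2\rfloor$, and~\eqref{eq-density} gives $e(G)\le(b_r+2\ep)n^2$. Our lower bound graph for $k=3t+i$ is $K_{4t+i}$-free, so the cases of~\eqref{eq-RT} used in Theorem~\ref{thm-main} follow as well.

Since $\eta$ is at least a fixed power of $\ep$, the proof gives $\de=\exp(-\ep^{-O(k)})$, whereas the regularity lemma leads to a tower-type dependence. For $\RT(n,K_4,\de n)$, much sharper bounds without the regularity lemma are due to Fox, Loh and Zhao~\cite{FLZ} and Csaba~\cite{Cs}.

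\subsection{The counting step}\label{sec-count}
In the arXiv version of~\cite{BLS}, a pair of clusters of size $s$ that has weight $1/2$ in both colors is counted as contributing a factor $2^{s^2/2}$ to the number of colorings. However, almost all of the $2^{s^2}$ colorings of a complete pair give it weight $1/2$ in both colors, and such pairs occur in the extremal graph for $k=4$. That step therefore needs an additional argument. The issue does not arise here, because the weights come from $F$, and $e(F)$ bounds the logarithm of the number of colorings, up to $\ep n^2$, by construction.

\end{document}
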